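\documentclass[english,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{a4wide,babel,mathtools,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}
\title{The $G$-closure of Bounded Material Laws}
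\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract} Burazin, Erceg and Waurick proved $G$-compactness for evolutionary equations in a class of possibly unbounded material laws, and asked whether bounded sequences have bounded limits. We sharpen their theorem, extend it to m-accretive spatial operators and determine all the limits. Bounded sequences always have bounded limits if and only if the spatial operator has compact resolvent. In every other case the limits are characterised by a single inequality, and \emph{every} well-posed generalised material law is such a limit on each smaller half plane. For skew-selfadjoint spatial operators we also parametrise the $G$-closure with prescribed constants. Finally, we give two criteria for a limit to be bounded.
\end{abstract}
\textbf{MSC2020} Primary 35B27; Secondary 47A20, 47A56, 47B44

\tableofcontents

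\section{Introduction}

Following Picard \cite{Pi09}, many linear problems of mathematical physics can be written as evolutionary equations
\[
(\partial_tM(\partial_t)+A)u=f .
\]
Here $A$ is a skew-selfadjoint, or more generally m-accretive, operator in a separable complex Hilbert space $H$. The medium is described by a holomorphic function $M\colon\CC_{\Re>\nu}\to L(H)$, $\nu>0$. Such a function is a \textbf{generalised material law}, and it is a \textbf{material law} if it is bounded on some right half plane. The equation is well-posed if, for some $\alpha>0$,
\begin{equation}\label{eq:WP}
\Re\langle\phi,zM(z)\phi\rangle\geq\alpha\|\phi\|^2\quad(z\in\CC_{\Re>\nu},\ \phi\in H);
\end{equation}
see \cite{STW22} for an account of the theory. We write $\Mg(H,\nu,\alpha)$ for the set of all holomorphic $M$ satisfying \eqref{eq:WP}, and for $\beta>0$ we put
\[
\cB(H,\nu,\alpha,\beta)\coloneqq\{M\in\Mg(H,\nu,\alpha);\ \|M(z)\|\leq\beta\ \ (z\in\CC_{\Re>\nu})\}.
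\]
A sequence in $\Mg(H,\nu,\alpha)$ is \textbf{bounded} if it lies in one of these sets. It \textbf{$G$-converges} to $M$ if its solution operators converge to that of $M$ in the weak operator topology. This is the notion of convergence relevant to homogenisation.

Burazin, Erceg and Waurick \cite[Theorem 1.2]{BEW24} showed, for every skew-selfadjoint $A$, that a locally bounded sequence in $\Mg(H,\nu,\alpha)$ has a subsequence $G$-converging in $\Mg(H,\nu,\alpha)$. For a sequence in $\cB(H,\nu,\alpha,\beta)$ their argument gives $\|M(z)\|\leq\beta^2|z|/\alpha$. They left open whether unbounded laws are really needed.

\begin{problem}[{\cite[Problems 1.1 and 5.1]{BEW24}}]\label{prob}
(a) Is the $G$-limit of a bounded sequence of material laws a material law?

(b) Which easily checked conditions on the sequence guarantee this?
\end{problem}

Earlier results treat $A=0$, see \cite{W12}, or $A$ with compact resolvent, see \cite{W13}. If $A$ has compact resolvent modulo its kernel, limits can be identified through the Schur topology; we refer to \cite{BSW24} and to the subsequent works \cite{BFSW24,BW26}. The static compactness theorem behind \cite{BEW24} goes back to \cite{BV14}, and was proved in \cite{BEW23} for m-accretive realisations of Friedrichs operators. We are not aware of an answer to Problem \ref{prob}, or of a description of the set of $G$-limits, in the literature.

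Our aim is to find this set. The relevant class turns out to be
\begin{multline*}
\cG(H,\nu,\alpha,\beta)\coloneqq\Bigl\{M\in\Mg(H,\nu,\alpha);\\
\Re\langle\phi,zM(z)\phi\rangle\geq\frac{\alpha}{\beta^2}\|M(z)\phi\|^2\ \ (z\in\CC_{\Re>\nu},\ \phi\in H)\Bigr\},
\end{multline*}
which contains $\cB(H,\nu,\alpha,\beta)$. The first result contains the compactness theorem of \cite{BEW24}.

\begin{thm}\label{thm:comp}
Let $A$ be m-accretive.
\begin{enumerate}
\item[(a)] Every sequence in $\cG(H,\nu,\alpha,\beta)$ has a subsequence $G$-converging to an element of $\cG(H,\nu,\alpha,\beta)$. Every $M$ in this class satisfies
\begin{equation}\label{eq:growth}
\|M(z)\|\leq\frac{\beta^2\nu}{\alpha}\,\frac{|z|}{\Re z}\quad(z\in\CC_{\Re>\nu}).
\end{equation}
\item[(b)] Let $(M_n)_n$ in $\Mg(H,\nu,\alpha)$ satisfy $\sup_n\|M_n(z_0)\|<\infty$ at one point $z_0$. Then for each $\mu>\nu$ there is $\beta_\mu$ such that all $M_n$ belong to $\cG(H,\mu,\alpha,\beta_\mu)$. Moreover, a subsequence $G$-converges in $\Mg(H,\nu,\alpha)$.
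\end{enumerate}
\end{thm}

Our main result is the converse.

\begin{thm}\label{thm:main}
Let $A$ be m-accretive.
\begin{enumerate}
\item[(a)] If $(1+A)^{-1}$ is compact, then $\cB(H,\nu,\alpha,\beta)$ is closed under $G$-convergence.
\item[(b)] If $(1+A)^{-1}$ is not compact and $0<\alpha'<\alpha$, then there is $\beta'$ such that every element of $\cG(H,\nu,\alpha,\beta)$ is the $G$-limit of a sequence in $\cB(H,\nu,\alpha',\beta')$.
\end{enumerate}
\end{thm}

Part (a) is essentially known, cf.~\cite{W13}, and is included to complete the dichotomy. Part (b) is false for $\alpha'=\alpha$; see Proposition \ref{prop:end}. The two theorems immediately give the following.

\begin{cor}\label{cor:main}
Let $A$ be m-accretive with non-compact resolvent.
\begin{enumerate}
\item[(a)] A holomorphic $M\colon\CC_{\Re>\nu}\to L(H)$ is the $G$-limit of a bounded sequence in $\Mg(H,\nu,\alpha)$ for some $\alpha>0$ if and only if, for some $\gamma>0$,
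\[
\Re\langle\phi,zM(z)\phi\rangle\geq\gamma\bigl(\|\phi\|^2+\|M(z)\phi\|^2\bigr)\quad(z\in\CC_{\Re>\nu},\ \phi\in H).
\]
\item[(b)] If $\mu>\nu$ and $0<\alpha'<\alpha$, then every $M\in\Mg(H,\nu,\alpha)$, restricted to $\CC_{\Re>\mu}$, is the $G$-limit of a bounded sequence in $\Mg(H,\mu,\alpha')$.
\end{enumerate}
\end{cor}

There are laws satisfying \eqref{eq:WP} that are unbounded on every half plane (Example \ref{ex:m}). Hence \emph{Problem \ref{prob}(a) has a positive answer if and only if $A$ has compact resolvent}. The answer is negative even for $A=0$ on an infinite-dimensional space. Moreover, for each fixed $A$ with non-compact resolvent, all the generalised laws admitted in \cite{BEW24} do occur.

If the constants are prescribed, the closure is governed by the essential spectrum of $A$.

\begin{thm}\label{thm:exact}
Let $A$ be skew-selfadjoint. A function $M$ is the $G$-limit of a sequence in $\cB(H,\nu,\alpha,\beta)$ if and only if
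\begin{equation}\label{eq:schur}
M(z)=N_{00}(z)-zN_{01}(z)\bigl(zN_{11}(z)+B\bigr)^{-1}N_{10}(z)\quad(z\in\CC_{\Re>\nu})
\end{equation}
for some separable Hilbert space $K$ (possibly $\{0\}$), some skew-selfadjoint $B$ in $K$ with $\sigma(B)\subseteq\sess(A)$, and some $N=(N_{ij})_{i,j=0,1}\in\cB(H\oplus K,\nu,\alpha,\beta)$.
\end{thm}

Concerning Problem \ref{prob}(b), we show that the limit is bounded if the $n$-dependent part of $M_n(z)$ is $O(|z|^{-1/2})$, and that this exponent is optimal. For skew-selfadjoint $A$, the usual laws $M_{0,n}+z^{-1}M_{1,n}(z)$ always have bounded limits if and only if $\sess(A)$ is bounded.

We comment on the origin of the methods. The compactness argument follows \cite{BV14,BEW23,BEW24}. The use of Herglotz functions for memory effects in homogenisation is due to Tartar \cite{Ta89} and to Amirat, Hamdache and Ziani \cite{AHZ89}. Effective operators are commonly written as Schur complements, see \cite{We25}, and dispersive laws are realised through hidden variables in \cite{FS05}. The link between dilations and weak operator limits goes back to Halmos \cite{Ha50}. In the conservative realisations of \cite{FS05} the hidden variables have a generator that is in general unbounded, so they do not yield bounded material laws. The main new ingredient here is a realisation that does (Theorem \ref{thm:dil}).

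Section \ref{sec:prl} fixes the framework. Section \ref{sec:main} contains the proofs of the theorems above, and Section \ref{sec:bdd} the boundedness criteria. Examples are given in Section \ref{sec:app}, and Section \ref{sec:concl} records what remains open.

\section{Preliminaries -- Evolutionary Equations and Herglotz Functions}\label{sec:prl}

Scalar products are linear in the second argument, and $\Re T\coloneqq(T+T^*)/2$ for $T\in L(H)$. Throughout, $A$ is \textbf{m-accretive}: $\Re\langle u,Au\rangle\geq0$ on $\dom(A)$, and $1+A$ is onto. Then $A$ is closed and densely defined. If $C\in L(H)$ and $\Re C\geq\alpha$, then $C+A$ is invertible with $\|(C+A)^{-1}\|\leq1/\alpha$.

Let $\rho>\nu$, and let $L_{2,\rho}(\R;H)$ be the $L_2$-space for the measure $\mathrm{e}^{-2\rho t}\,\mathrm{d}t$. The Fourier--Laplace transformation maps it unitarily onto $L_2(\R;H)$ and turns $\partial_t$ into multiplication by $\rho+\ii\xi$. By definition, it turns $M(\partial_t)$ into multiplication by $M(\rho+\ii\xi)$. For $M\in\Mg(H,\nu,\alpha)$, Picard's theorem \cite[Theorem 6.2.1]{STW22} reads
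\[
\overline{\partial_tM(\partial_t)+A}^{\,-1}=S_M(\partial_t),\qquad S_M(z)\coloneqq(zM(z)+A)^{-1}.
\]
This holds in the present generality. Indeed, $S_M(\partial_t)$ is a bounded injective left inverse of the operator sum, and it is a right inverse on the dense set of functions with compactly supported transform.

Let $M_n,M\in\Mg(H,\nu,\alpha)$. As in \cite{BEW24}, $G$-convergence of $(M_n)_n$ to $M$ means that $S_{M_n}(\partial_t)\to S_M(\partial_t)$ in the weak operator topology of $L(L_{2,\rho}(\R;H))$ for all $\rho>\nu$.

We use the operator version of Montel's theorem \cite[Theorem 3.4]{W12}: a uniformly bounded sequence of holomorphic $L(H)$-valued functions has a subsequence converging pointwise in the weak operator topology to a holomorphic function. It shows that $G$-convergence is equivalent to
\begin{equation}\label{eq:G}
(zM_n(z)+A)^{-1}f\wto(zM(z)+A)^{-1}f\quad(z\in\CC_{\Re>\nu},\ f\in H).
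\end{equation}
In fact, \eqref{eq:G} is sufficient by dominated convergence. Conversely, under $G$-convergence every pointwise limit $S$ of a subsequence of $(S_{M_n})_n$ satisfies $S(\partial_t)=S_M(\partial_t)$, and so $S=S_M$. Since $\dom(A)$ is dense, $G$-limits are unique.

We also need the Herglotz--Nevanlinna representation combined with Naimark's dilation theorem, written for the right half plane.

\begin{thm}[{see, e.g., \cite{GKMT,FS05}}]\label{thm:herglotz}
Let $F\colon\CC_{\Re>0}\to L(H)$ be holomorphic with $\Re F\geq0$. Then there are selfadjoint $T_0,T_1\in L(H)$ with $T_1\geq0$, a selfadjoint operator $Y$ in a Hilbert space $\mathcal{K}$, and $V\in L(H,\mathcal{K})$ such that
\[
F(w)=\ii T_0+wT_1+V^*\kappa_w(Y)V,\qquad\kappa_w(t)\coloneqq\frac{1-\ii tw}{w-\ii t}=\frac{1+t^2}{w-\ii t}-\ii t.
\]
\end{thm}

As $\kappa_1=1$, each of $\|T_0\|$, $\|T_1\|$ and $\|V\|^2$ is at most $\|F(1)\|$.

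\section{A Sharp $G$-compactness Theorem}\label{sec:main}

\subsection*{Compactness}

We begin with the static statement. The proof is that of \cite[Corollary 2.11]{BEW23}, arranged so that it applies to every m-accretive operator.

\begin{lem}\label{lem:static}
Let $b>0$, and let $C_n\in L(H)$ satisfy
\[
\Re\langle\phi,C_n\phi\rangle\geq\max\{\alpha\|\phi\|^2,b\|C_n\phi\|^2\}\quad(\phi\in H).
\]
Assume that $(C_n+A)^{-1}\to S$ in the weak operator topology. Then $S=(C+A)^{-1}$ for some $C\in L(H)$ satisfying the same inequality. If $u\in\dom(A)$ and $u_n\coloneqq(C_n+A)^{-1}(C+A)u$, then $u_n\wto u$ in $\dom(A)$, $C_nu_n\wto Cu$ in $H$, and
\begin{gather}
\langle u_n,C_nu_n\rangle+\langle u_n-u,A(u_n-u)\rangle\to\langle u,Cu\rangle,\label{eq:energy}\\
\limsup_n\Re\langle u_n,C_nu_n\rangle\leq\Re\langle u,Cu\rangle.\label{eq:energy2}
\end{gather}
\end{lem}

\begin{proof}
Let $f\in H$, $u_n\coloneqq(C_n+A)^{-1}f$ and $u\coloneqq Sf$. Since $\|C_n\|\leq1/b$, the sequence $(Au_n)_n$ is bounded. The graph of $A$ is weakly closed, so $u\in\dom(A)$, $Au_n\wto Au$ and $C_nu_n\wto g\coloneqq f-Au$. The left-hand side of \eqref{eq:energy} equals
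\[
\langle u_n,f\rangle-\langle u,Au_n\rangle-\langle u_n,Au\rangle+\langle u,Au\rangle,
\]
which tends to $\langle u,g\rangle$. Accretivity of $A$ and weak lower semicontinuity of the norm yield
\[
\max\{\alpha\|u\|^2,b\|g\|^2\}\leq\limsup_n\Re\langle u_n,C_nu_n\rangle\leq\Re\langle u,g\rangle\leq\Re\langle u,f\rangle.
\]
In particular $\|g\|\leq\|u\|/b$. If $f\perp\ran(S)$, we obtain successively $u=0$, $g=0$ and $f=0$. Thus $\ran(S)$ is dense, and $u\mapsto g$ extends to an operator $C\in L(H)$ satisfying the required inequality. Finally, $(C+A)S=1$ and $C+A$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
For $M\in\Mg(H,\nu,\alpha)$ and $\|\psi\|=1$, the function
\[
h(z)\coloneqq\Re\langle\psi,(zM(z))^{-1}\psi\rangle
\]
is positive, bounded and harmonic. Moreover, $M\in\cG(H,\nu,\alpha,\beta)$ if and only if $h(z)\geq\alpha\beta^{-2}|z|^{-2}$ for all $z$ and $\psi$.

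In that case, for $\mu>\nu$, we have $h(z)\geq\alpha\beta^{-2}\mu^{-1}\Re(1/z)$ on the line $\Re z=\mu$. By the minimum principle for bounded harmonic functions, the same holds on $\CC_{\Re>\mu}$. Letting $\mu\to\nu$ gives
\[
\|(zM(z))^{-1}\psi\|\geq h(z)\geq\frac{\alpha\Re z}{\beta^2\nu|z|^2},
\]
which is \eqref{eq:growth}.

For general $M\in\Mg(H,\nu,\alpha)$, Harnack's inequality in the half plane gives
\[
h(z)\geq\frac{(\Re z-\nu)(\Re z_0-\nu)}{|z+\overline{z_0}-2\nu|^2}\,h(z_0)
\geq\frac{(\Re z-\nu)(\Re z_0-\nu)}{(1+|z_0|/\nu)^2|z|^2}\,\frac{\alpha}{\|z_0M(z_0)\|^2}.
\]
This proves the first assertion of (b).

Now let $(M_n)_n$ be as in (a) or (b). Along a subsequence, $S_{M_n}$ converges pointwise in the weak operator topology to a holomorphic $S$. We apply Lemma \ref{lem:static} at each $z$, with $b=\alpha\beta^{-2}|z|^{-2}$ in case (a), and with $\beta_\mu$, $\nu<\mu<\Re z$, in place of $\beta$ in case (b). We obtain $S(z)=(zM(z)+A)^{-1}$, where $M$ satisfies the same inequalities as the $M_n$. In particular, $M$ is locally bounded.

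It follows that $S$ is locally bounded, and hence holomorphic, with values in $L(H,\dom(A))$. Its inverse is holomorphic with values in $L(\dom(A),H)$. So $M(\cdot)u$ is holomorphic for $u\in\dom(A)$. By density and local boundedness, $M$ is holomorphic, and \eqref{eq:G} completes the proof.
\end{proof}

\subsection*{Bounded dilations}

The key to Theorem \ref{thm:main} is that each law in $\cG$ is a Schur complement of a \emph{bounded} law on a larger space.

\begin{thm}\label{thm:dil}
Let $M\in\cG(H,\nu,\alpha,\beta)$ and $K\coloneqq\ell_2(\N_0;H)$. There are $c>0$, depending only on $\nu,\alpha,\beta$, and a holomorphic $\widetilde C\colon\CC_{\Re>\nu}\to L(H\oplus K)$ such that for all $z\in\CC_{\Re>\nu}$:
\begin{enumerate}
\item[(i)] $\|\widetilde C(z)\|\leq c|z|$;
\item[(ii)] $\Re\langle(u,v),\widetilde C(z)(u,v)\rangle\geq\max\{\alpha\|u\|^2,c^{-1}\|v\|^2\}$ for all $(u,v)\in H\oplus K$;
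\item[(iii)] for each $u\in H$ there is $v\in K$ with $\widetilde C(z)(u,v)=(zM(z)u,0)$.
\end{enumerate}
\end{thm}

We cut the Herglotz measure of $zM(z)$ into dyadic pieces. The $j$-th piece can exceed the order $|z|$ only when $|z|$ is comparable to $2^j$. We remove this peak by forming the parallel sum (in the sense of \cite{AD69}) with a scalar function, and use one hidden variable to restore the original piece in the Schur complement.

\begin{proof}
Replacing $M$ by $\nu M(\nu\,\cdot)$ and $\beta$ by $\nu\beta$, we may assume $\nu=1$. The constants implied by $\lesssim$ depend only on $\alpha$ and $\beta$. We write $C\coloneqq zM(z)$ and $w\coloneqq z-1=\sigma+\ii\xi$, and mostly suppress the argument $z$. Note that $1+|w|^2\leq|z|^2$.

\emph{Step 1: dyadic decomposition.} Theorem \ref{thm:herglotz}, applied to $C-\alpha$ as a function of $w$, gives
\[
C=C_*+V^*\kappa_w(Y)V,\qquad C_*\coloneqq\alpha+\ii T_0+wT_1.
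\]
By \eqref{eq:growth} at $z=2$ we have $\|T_0\|,\|T_1\|,\|V\|\lesssim1$. Furthermore,
\begin{equation}\label{eq:kappa}
\Re\kappa_w(t)=\sigma\,\frac{1+t^2}{|w-\ii t|^2},\qquad|\kappa_w(t)|^2\leq|z|^2\,\frac{1+t^2}{|w-\ii t|^2}.
\end{equation}
Put $t_j\coloneqq2^j$ for $j\in\N_0$. Let $\chi_j\colon\R\to[0,1]$ be the even continuous function with $\chi_j(t_k)=\delta_{jk}$ that is constant on $[0,1]$ and affine on each $[t_k,t_{k+1}]$. Then $\sum_j\chi_j=1$, and $\chi_j$ has Lipschitz constant at most $2/t_j$. On its support, $|t|\leq2t_j$, and also $|t|\geq t_j/2$ if $j\geq1$. Set
\[
V_j\coloneqq\chi_j(Y)^{1/2}V,\qquad C_j\coloneqq V_j^*\kappa_w(Y)V_j.
\]
Then $\Re C_j\geq0$, and $C=C_*+\sum_jC_j$ in the strong operator topology. For $u\in H$ and $(g_j)_j\in\ell_2(\N_0;\mathcal{K})$,
\begin{equation}\label{eq:orth}
\sum_j\|V_ju\|^2=\|Vu\|^2,\qquad\Bigl\|\sum_jV_j^*g_j\Bigr\|^2\leq\|V\|^2\sum_j\|g_j\|^2,
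\end{equation}
where the second relation follows from the first by duality.

Call $j$ \textbf{resonant} (for $z$) if $|z|/8<t_j<8|z|$. At most six indices are resonant. If $j$ is not resonant, then on the support of $\chi_j$ we have $|w-\ii t|\geq\frac38\max\{|z|,t_j\}$ and $\sqrt{1+t^2}\leq3t_j$. Cutting $\kappa_w$ off outside this support and using \eqref{eq:kappa}, we get
\begin{equation}\label{eq:nonres}
C_j=V_j^*\Gamma_jV_j\quad\text{with}\quad\|\Gamma_j\|\leq8\min\{|z|,t_j\}\qquad(j\text{ not resonant}).
\end{equation}

\emph{Step 2: resonant pieces inherit the inequality defining $\cG$.} We claim that
\begin{equation}\label{eq:res}
t_j^{-2}\|C_js\|^2\lesssim\Re\langle s,C_js\rangle+\|s\|^2\qquad(s\in H,\ j\text{ resonant}).
\end{equation}
If $\sigma\geq1$, then $|\kappa_w|^2\leq|z|^2\Re\kappa_w$ by \eqref{eq:kappa}. Hence
\[
\|C_js\|^2\leq\|V\|^2\|\kappa_w(Y)V_js\|^2\leq\|V\|^2|z|^2\Re\langle s,C_js\rangle,
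\]
which suffices.

Let $\sigma<1$, and put $\theta\coloneqq\chi_j(\xi)$. For all $t\in\R$ we have
\[
|\chi_j(t)-\theta|\leq\min\{1,2|t-\xi|/t_j\},\qquad\sqrt{1+t^2}\leq|z|+|t-\xi|\leq8t_j+|t-\xi|.
\]
Thus $|\chi_j(t)-\theta|\sqrt{1+t^2}\leq17|t-\xi|\leq17|w-\ii t|$, and \eqref{eq:kappa} yields
\[
|(\chi_j-\theta)\kappa_w|\leq17|z|,\qquad(\chi_j-\theta)^2\Re\kappa_w\leq17^2.
\]
The first bound gives $\|C_j-\theta C\|\lesssim|z|$. The second, together with $\theta^2\leq2\chi_j+2(\chi_j-\theta)^2$ and $\Re C_*\leq\alpha+\|T_1\|$, gives
\[
\theta^2\Re\langle s,Cs\rangle\lesssim\Re\langle s,C_js\rangle+\|s\|^2.
\]
Since $M\in\cG(H,1,\alpha,\beta)$, we have $\|Cs\|^2\lesssim|z|^2\Re\langle s,Cs\rangle$. Therefore
\[
\|C_js\|^2\lesssim\theta^2\|Cs\|^2+|z|^2\|s\|^2\lesssim|z|^2\bigl(\Re\langle s,C_js\rangle+\|s\|^2\bigr),
\]
and \eqref{eq:res} follows.

\emph{Step 3: definition of $\widetilde C$ and proof of (i).} Let
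\[
Z_j\coloneqq t_j+\frac{t_j^2}{z},\qquad k_j\coloneqq\frac{t_j}{Z_j}=\frac{z}{z+t_j}.
\]
Since $\Re z>1$ and $t_j\geq1$,
\begin{equation}\label{eq:Z}
\Re Z_j\geq t_j,\qquad t_j^{-2}|Z_j|^2\leq2\Re Z_j,\qquad|k_j|\leq1,\qquad|t_jk_j|\leq|z|.
\end{equation}
In particular, $\|(Z_j+C_j)^{-1}\|\leq1/t_j$. Given $u\in H$ and $v=(v_j)_j\in K$, let $s_j\in H$ be the unique solution of
\begin{equation}\label{eq:sj}
C_js_j+Z_j(s_j-u)=t_jv_j,
\end{equation}
and define
\[
\widetilde C(u,v)\coloneqq\Bigl(C_*u+\sum_jC_js_j,\ \bigl(t_j(s_j-u)\bigr)_j\Bigr).
\]
To see that this makes sense, note that
\begin{equation}\label{eq:out}
C_js_j=D_j(u+k_jv_j),\qquad t_j(s_j-u)=t_jk_jv_j-k_jC_js_j,
\end{equation}
where
\[
D_j\coloneqq Z_jC_j(Z_j+C_j)^{-1}=Z_j-Z_j^2(Z_j+C_j)^{-1}=C_j-C_j(Z_j+C_j)^{-1}C_j.
\]
If $j$ is resonant, then $|Z_j|\leq9t_j$, and the second expression gives $\|D_j\|\leq90t_j\lesssim|z|$. Otherwise, the third expression and \eqref{eq:nonres} give $D_j=V_j^*\Gamma_j'V_j$ with $\|\Gamma_j'\|\leq8|z|(1+8\|V\|^2)$. So for non-resonant $j$ we have $C_js_j=V_j^*g_j$ with $g_j\coloneqq\Gamma_j'V_j(u+k_jv_j)$, and by \eqref{eq:orth},
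\[
\sum_{j\text{ not resonant}}\|g_j\|^2\lesssim|z|^2\|(u,v)\|^2.
\]
Using \eqref{eq:orth} again and adding the resonant terms, we see that $\sum_jC_js_j$ converges and that
\[
\Bigl\|\sum_jC_js_j\Bigr\|^2+\sum_j\|C_js_j\|^2\lesssim|z|^2\|(u,v)\|^2.
\]
Together with \eqref{eq:Z} and \eqref{eq:out}, this proves (i).

The same bound holds, uniformly in $J$, if only the indices $j\leq J$ are retained. These truncations are holomorphic in $z$ and converge strongly to $\widetilde C$. Hence $\widetilde C$ is holomorphic.

\emph{Step 4: proof of (ii).} Let $\mathcal{E}\coloneqq\Re\langle(u,v),\widetilde C(u,v)\rangle$. Substituting \eqref{eq:sj} for $t_jv_j$ gives
\[
\mathcal{E}=\Re\langle u,C_*u\rangle+\sum_j\Bigl(\Re\langle s_j,C_js_j\rangle+\Re Z_j\,\|s_j-u\|^2\Bigr).
\]
All terms are non-negative, and $\mathcal{E}\geq\alpha\|u\|^2+\sum_j\|s_j-u\|^2$. By \eqref{eq:sj} and \eqref{eq:Z},
\[
\|v_j\|^2\leq2t_j^{-2}\|C_js_j\|^2+4\Re Z_j\,\|s_j-u\|^2.
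\]
For each of the at most six resonant indices, $t_j^{-2}\|C_js_j\|^2\lesssim\mathcal{E}$ by \eqref{eq:res}. For the others, \eqref{eq:nonres} gives
\[
t_j^{-2}\|C_js_j\|^2\lesssim\|V_js_j\|^2\lesssim\|V_ju\|^2+\|s_j-u\|^2.
\]
Summing over $j$, we obtain $\|v\|^2\lesssim\mathcal{E}$.

\emph{Step 5: proof of (iii).} Take $v_j\coloneqq C_ju/t_j$. Then $v\in K$ by \eqref{eq:nonres} and \eqref{eq:orth}. The solution of \eqref{eq:sj} is $s_j=u$, so $\widetilde C(u,v)=(Cu,0)$.
\end{proof}

\subsection*{The $G$-closure}

We now place the hidden variables inside $H$. Suppose that $J_n\colon K\to H$ are isometries with mutually orthogonal ranges, and let $\lambda\geq1$. Put
\begin{equation}\label{eq:W}
P_n\coloneqq J_nJ_n^*,\qquad Q_n\coloneqq1-P_n,\qquad W_nx\coloneqq(Q_nx,\lambda J_n^*x)\in H\oplus K.
\end{equation}
Then $\|W_n\|\leq\lambda$ and $W_n^*(x,y)=Q_nx+\lambda J_ny$. By Bessel's inequality, $J_n^*\to0$ strongly. Hence, for $(u,v)\in H\oplus K$,
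\begin{equation}\label{eq:un}
u_n\coloneqq u+\lambda^{-1}J_nv\wto u,\qquad W_nu_n=(Q_nu,\lambda J_n^*u+v)\to(u,v).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $(M_n)_n$ in $\cB(H,\nu,\alpha,\beta)$ $G$-converge to $M$, and apply Lemma \ref{lem:static} to $C_n=zM_n(z)$. As $\dom(A)$ embeds compactly into $H$, we have $u_n\to u$ in norm. Thus $\|M(z)u\|\leq\liminf_n\|M_n(z)u_n\|\leq\beta\|u\|$ for all $u\in\dom(A)$.

(b) Being non-compact, $(1+A)^{-1}$ is bounded below on some infinite-dimensional closed subspace. The image $E$ of this subspace is closed in $H$, infinite-dimensional and contained in $\dom(A)$. Moreover, there is $a\geq0$ with $\|Ax\|\leq a\|x\|$ for $x\in E$.

Let $M\in\cG(H,\nu,\alpha,\beta)$, and take $K$, $\widetilde C$ and $c$ from Theorem \ref{thm:dil}. Choose the isometries $J_n$ with ranges in $E$, and define
\[
M_n(z)\coloneqq z^{-1}\bigl(W_n^*\widetilde C(z)W_n-AP_n\bigr).
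\]
Then $\|M_n(z)\|\leq c\lambda^2+a/\nu\eqqcolon\beta'$. Put $\delta\coloneqq(\alpha-\alpha')/2$. A convex combination of the two bounds in Theorem \ref{thm:dil}(ii) yields
\[
\Re\langle x,zM_n(z)x\rangle\geq(\alpha-\delta)\|Q_nx\|^2+\frac{\delta\lambda^2}{\alpha c}\|P_nx\|^2-a\|x\|\|P_nx\|.
\]
We have $a\|x\|\|P_nx\|\leq\delta\|x\|^2+\frac{a^2}{4\delta}\|P_nx\|^2$. So if we fix $\lambda\geq1$ with $\frac{\delta\lambda^2}{\alpha c}\geq\alpha+\frac{a^2}{4\delta}$, then $M_n\in\cB(H,\nu,\alpha',\beta')$.

Fix $z$ and $f\in H$, and let $u\coloneqq S_M(z)f$. Take $v$ from Theorem \ref{thm:dil}(iii) and $u_n\in\dom(A)$ from \eqref{eq:un}. Since $Q_nu_n=u-P_nu$,
\[
(zM_n(z)+A)u_n=W_n^*\widetilde C(z)W_nu_n+Au-AP_nu.
\]
Here $\|AP_nu\|\leq a\|P_nu\|\to0$. By \eqref{eq:un}, the first term differs from $W_n^*\widetilde C(z)(u,v)=Q_nzM(z)u$ by a sequence tending to zero in norm. Hence $(zM_n(z)+A)u_n\to f$ in norm, and so $\|S_{M_n}(z)f-u_n\|\to0$. Therefore $S_{M_n}(z)f\wto u$, which is \eqref{eq:G}.
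\end{proof}

\begin{example}\label{ex:m}
The function
\[
m(z)\coloneqq1-\sum_{k=1}^\infty\frac{\ii\,2^k}{z-\ii\,4^k}
\]
is holomorphic on $\CC_{\Re>0}$, and
\[
\Re\bigl(zm(z)\bigr)=\Re z\,\Bigl(1+\sum_{k=1}^\infty\frac{8^k}{|z-\ii\,4^k|^2}\Bigr).
\]
Thus $m\in\Mg(H,\nu,\nu)$ for every $\nu>0$, while $|m(\rho+\ii4^k)|\geq8^k/(\rho|\rho+\ii4^k|)\to\infty$ for every $\rho>0$. By Corollary \ref{cor:main}, $m$ is a counterexample to Problem \ref{prob}(a) for every $A$ with non-compact resolvent.
\end{example}

Next we show that the loss in the coercivity constant in Theorem \ref{thm:main}(b) cannot be avoided.

\begin{prop}\label{prop:end}
Let $H\neq\{0\}$ and $\nu,\alpha>0$. There are $\beta>0$ and $M\in\cG(H,\nu,\alpha,\beta)$ such that no bounded sequence in $\Mg(H,\nu,\alpha)$ $G$-converges to $M$.
\end{prop}

\begin{proof}
Let $q(z)\coloneqq zm(z)$ with $m$ from Example \ref{ex:m}. Choose $\eta\in C_c^\infty(\R)$ with $0\leq\eta\leq1$ and $\eta=1$ on $[-1,1]$, and put
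\[
q_1(z)\coloneqq\alpha+q(z)-\frac1\pi\int_\R\frac{\eta(t)\Re q(\nu+\ii t)}{z-\nu-\ii t}\,\mathrm{d}t\quad(z\in\CC_{\Re>\nu}).
\]
The subtracted term is the Cauchy integral of a test function. It is bounded, and its real part is the Poisson integral of $\eta\Re q(\nu+\ii\,\cdot)$. Hence $\Re q_1$ extends continuously to the boundary line and equals $\alpha$ on $\nu+\ii[-1,1]$. By the minimum principle, $\Re q_1\geq\alpha$.

By Theorem \ref{thm:comp}(b), $|m|^2/\Re q$ is bounded on $\CC_{\Re>\nu}$. Since $q_1-q$ is bounded and $\Re q_1\geq\alpha$, the law $M(z)\coloneqq q_1(z)/z$ belongs to some $\cG(H,\nu,\alpha,\beta)$. It is unbounded.

Suppose that $(M_n)_n$ in $\cB(H,\nu,\alpha,\beta')$ $G$-converges to $M$. Fix a unit vector $u\in\dom(A)$ and put
\[
u_n(z)\coloneqq S_{M_n}(z)(q_1(z)+A)u,\qquad F_n(z)\coloneqq z^{-2}(u_n(z)-u).
\]
The $F_n$ are holomorphic and, by \eqref{eq:growth}, uniformly bounded. From $u_n(z)\wto u$ and \eqref{eq:energy2} we obtain
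\begin{equation}\label{eq:defect}
\alpha\limsup_n\|u_n(z)-u\|^2\leq\Re q_1(z)-\alpha.
\end{equation}
Let $\nu<\mu<\Re z$. By subharmonicity and Fatou's lemma,
\[
\limsup_n\log\|F_n(z)\|\leq\frac1\pi\int_\R\frac{\Re z-\mu}{|z-\mu-\ii t|^2}\,\limsup_n\log\|F_n(\mu+\ii t)\|\,\mathrm{d}t.
\]
As $\mu\to\nu$, the integral over $[-1,1]$ tends to $-\infty$ by \eqref{eq:defect}, and the rest stays bounded above. Thus $u_n(z)\to u$ in norm for every $z$. Lemma \ref{lem:static} now gives $|M(z)|\leq\liminf_n\|M_n(z)u_n(z)\|\leq\beta'$, a contradiction.
\end{proof}

For the closure with prescribed constants we use an ultrapower, which plays the part of a two-scale limit.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\emph{Sufficiency.} Let $M$ be given by \eqref{eq:schur}. If $K=\{0\}$, a constant sequence will do. Otherwise, for $u\in H$ put $v\coloneqq-(zN_{11}(z)+B)^{-1}zN_{10}(z)u$. Then
\begin{equation}\label{eq:cell}
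zN(z)(u,v)=(zM(z)u,-Bv).
\end{equation}
Testing with $(u,v)$ shows that $M\in\Mg(H,\nu,\alpha)$.

By the spectral theorem there are skew-selfadjoint $B_n$ with $\dom(B_n)=\dom(B)$ and $\|B-B_n\|\leq1/n$, each having an orthonormal basis $(e_{n,k})_{k\geq1}$ of eigenvectors with eigenvalues $\zeta_{n,k}\in\sigma(B)$. Since $\zeta_{n,k}\in\sess(A)$, we can choose inductively an orthonormal family $(f_{n,k})_{n,k}$ in $\dom(A)$ with $\|(A-\zeta_{n,k})f_{n,k}\|\leq2^{-k}/n$. Define $J_ne_{n,k}\coloneqq f_{n,k}$. As $A$ is closed, $J_n$ maps $\dom(B)$ into $\dom(A)$, and
\[
\|AJ_ny-J_nBy\|\leq2\|y\|/n\quad(y\in\dom(B)).
\]
Take $\lambda=1$ in \eqref{eq:W}. Then $W_n$ is an isometry, so $M_n\coloneqq W_n^*NW_n\in\cB(H,\nu,\alpha,\beta)$. For $u\in\dom(A)$, \eqref{eq:un} and \eqref{eq:cell} give
\[
(zM_n(z)+A)u_n=Q_nzM(z)u-J_nBv+Au+AJ_nv+o(1)\to(zM(z)+A)u
\]
in norm. As in the proof of Theorem \ref{thm:main}, this implies \eqref{eq:G}.

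\emph{Necessity.} Let $(M_n)_n$ in $\cB(H,\nu,\alpha,\beta)$ $G$-converge to $M$, and fix a free ultrafilter $\mathcal{U}$ on $\N$. Let $\widehat H$ be the Hilbert space of classes $[x_n]$ of bounded sequences in $H$, with scalar product $\lim_{\mathcal{U}}\langle x_n,y_n\rangle$. We identify $H$ with the constant sequences. The orthogonal projection onto $H$ is then the weak limit along $\mathcal{U}$. A bounded sequence $(T_n)_n$ in $L(H)$ induces an operator $[T_n]\in L(\widehat H)$, and this assignment is a unital $*$-homomorphism.

Let $R\coloneqq[(1+A)^{-1}]$. Then $2R-1$ is unitary, and $X_0\coloneqq\overline{\ran}(R)=\ker(R)^\perp$ contains $H$. Hence $R|_{X_0}=(1+\widehat A)^{-1}$ for a skew-selfadjoint $\widehat A$ in $X_0$. Let $N(z)$ be the compression of $[M_n(z)]$ to $X_0$. Then $\|N(z)\|\leq\beta$ and $\Re zN(z)\geq\alpha$. Also, $N$ is holomorphic, because Cauchy's estimates for $M_n$ are uniform in $n$.

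Let $X\subseteq X_0$ be the smallest closed subspace that contains $H$ and reduces $R$ and all $N(z)$. It is separable, since countably many $z$ suffice. Write $X=H\oplus K$. As $H$ reduces $R$, the part of $\widehat A$ in $X$ is $A\oplus B$ with $B$ skew-selfadjoint in $K$.

Let $\varphi\in C_c(\ii\R)$ have support disjoint from $\sess(A)$. Then $\varphi(A)$ has finite rank, so $[\varphi(A)]$ vanishes on $H^\perp$. Since $\varphi(A)$ is a continuous function of $(1+A)^{-1}$, the restriction of $[\varphi(A)]$ to $K$ is $\varphi(B)$. Thus $\varphi(B)=0$, and $\sigma(B)\subseteq\sess(A)$.

Finally, let $f\in H$ and $\widehat u\coloneqq[S_{M_n}(z)f]$. Then $\widehat u=R(f+\widehat u-z[M_n(z)]\widehat u)$. So $\widehat u\in X_0$ and $(zN(z)+\widehat A)\widehat u=f$. As $X$ is reducing, $\widehat u=(u,v)\in H\oplus K$, and $u=S_M(z)f$ by \eqref{eq:G}. Eliminating $v$ gives $(zM'(z)+A)u=f$, where $M'$ denotes the right-hand side of \eqref{eq:schur} for $N|_X$. Hence $M(z)=M'(z)$ on $\dom(A)$, and therefore on $H$.
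\end{proof}

\section{Criteria for Bounded $G$-limits}\label{sec:bdd}

We turn to Problem \ref{prob}(b).

\begin{thm}\label{thm:crit}
Let a bounded sequence $(M_n)_n$ in $\Mg(H,\nu,\alpha)$ $G$-converge to $M$. The following hypotheses are to hold for all $n$, all $z\in\CC_{\Re>\nu}$ and all $\phi\in H$.
\begin{enumerate}
\item[(a)] Suppose that there are operators $M_*(z)$ with $\|M_*(z)\|\leq b$ and
\[
|z|\,\|(M_n(z)-M_*(z))\phi\|^2\leq\gamma\Re\langle\phi,zM_n(z)\phi\rangle.
\]
Then $\|M(z)\|\leq2b+\gamma$. This applies with $\gamma=c^2/\alpha$ if $\|M_n(z)-M_*(z)\|\leq c|z|^{-1/2}$.
\item[(b)] Suppose that $A$ is skew-selfadjoint with $\sess(A)\subseteq\ii[-r,r]$, and that
\[
\|M_n(z)\phi\|^2\leq\gamma\,|\langle\phi,M_n(z)\phi\rangle|.
\]
Then $\|M(z)\|\leq\gamma(1+r/\alpha)$.
\end{enumerate}
\end{thm}

The hypothesis of (a) with $M_*=0$ is the one in the final remark of \cite[Section 3]{BEW24}. Allowing $M_*\neq0$ covers, for instance, all laws $M_0+z^{-1}M_{1,n}(z)$ with fixed $M_0$ and uniformly bounded $M_{1,n}$.

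\begin{proof}
Fix $z$ and a unit vector $u\in\dom(A)$. Let $u_n$ be as in Lemma \ref{lem:static} for $C_n=zM_n(z)$, and omit the argument $z$.

(a) We have $(M_n-M_*)u_n\wto(M-M_*)u$. By \eqref{eq:energy2},
\[
\|(M-M_*)u\|^2\leq\gamma|z|^{-1}\Re\langle u,zMu\rangle\leq\gamma\|M\|.
\]
Thus $\|M\|\leq b+\sqrt{\gamma\|M\|}\leq b+(\gamma+\|M\|)/2$.

(b) Let $v_n\coloneqq u_n-u$ and $r'>r$, and let $P$ be the spectral projection of $A$ for $\ii[-r',r']$. The operator $(1-P)(1+A)^{-1}$ is compact, so $(1-P)v_n\to0$ in norm. Hence $|\langle v_n,Av_n\rangle|\leq r'\|v_n\|^2+o(1)$. Moreover, by \eqref{eq:energy2},
\[
\limsup_n\|v_n\|^2\leq\limsup_n\|u_n\|^2\leq|z|\,\|Mu\|/\alpha.
\]
Now \eqref{eq:energy} gives
\[
\|Mu\|^2\leq\gamma\limsup_n|\langle u_n,M_nu_n\rangle|\leq\gamma(1+r'/\alpha)\|Mu\|,
\]
and we let $r'\to r$.
\end{proof}

\begin{cor}\label{cor:affine}
For skew-selfadjoint $A$ the following are equivalent.
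\begin{enumerate}
\item[(i)] $\sess(A)$ is bounded.
\item[(ii)] For all $\nu,\alpha,b>0$, every $G$-limit of laws $M_n(z)=M_{0,n}+z^{-1}M_{1,n}(z)$ in $\Mg(H,\nu,\alpha)$ with $0\leq M_{0,n}\leq b$ and $\|M_{1,n}(z)\|\leq b$ is bounded on $\CC_{\Re>\nu}$.
\item[(iii)] Every $G$-limit of $z$-independent selfadjoint laws with $1\leq M_n\leq3$ is bounded on some right half plane.
\end{enumerate}
\end{cor}

\begin{proof}
(i)$\Rightarrow$(ii): Put $e\coloneqq|\langle\phi,M_n(z)\phi\rangle|$. By \eqref{eq:WP}, $\|\phi\|^2\leq|z|e/\alpha$, and so $\langle\phi,M_{0,n}\phi\rangle\leq(1+b/\alpha)e$. Hence
\[
\|M_n(z)\phi\|^2\leq2b\langle\phi,M_{0,n}\phi\rangle+\frac{2b^2}{|z|^2}\|\phi\|^2\leq2b\Bigl(1+\frac b\alpha+\frac b{\alpha\nu}\Bigr)e,
\]
and Theorem \ref{thm:crit}(b) applies.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i): Suppose that $\zeta_k\in\sess(A)$ and $|\zeta_k|\to\infty$. Let $K=H$, let $B$ be diagonal with eigenvalues $\zeta_k$, and let $N=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The laws $W_n^*NW_n$ from the proof of Theorem \ref{thm:exact} are as in (iii). They $G$-converge to $M(z)=2-z(2z+B)^{-1}$, and $\|M(\rho-\zeta_k/2)-2\|\geq|\zeta_k|/(4\rho)$ for all $\rho>0$.
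\end{proof}

Condition (i) holds whenever $A$ has compact resolvent modulo its kernel. This includes Maxwell's equations with a perfectly conducting boundary on a bounded Lipschitz domain. Note that $M_{0,n}$ may degenerate, so equations of mixed type are covered.

\section{Applications}\label{sec:app}

The sequences constructed so far need not be local in space. We now show that unbounded limits also arise from a local equation, and that our estimates are sharp. Let $\omega$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and to $0$ on $[\frac12,1)$. Multiplication by $\omega(ny)$ converges to $\frac12$ in the weak operator topology.

\subsection*{Transport in a layered medium}

Let $H=L_2(\R^2)$ and $A=\partial_x$. Let $g(z)$ be a Fourier multiplier in $x$, holomorphic in $z$, with $\Re g(z)\geq0$ and with $g(z)/z$ bounded on $\CC_{\Re>\nu}$. Put $M_n(z)\coloneqq1+2\omega(ny)g(z)/z$. Then
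\[
S_{M_n}(z)=(1-\omega(ny))(z+\partial_x)^{-1}+\omega(ny)(z+2g(z)+\partial_x)^{-1}.
\]
This converges to the mean of the two resolvents. Inverting the symbol of the mean, we find the $G$-limit
\begin{equation}\label{eq:layer}
zM(z)=z+g(z)-g(z)^2\bigl(z+g(z)+\partial_x\bigr)^{-1}.
\end{equation}
For $g(z)=z$ the equation is
\[
(1+2\omega(ny))\partial_tu_n+\partial_xu_n=f,
\]
and $M(z)=2-z(2z+\partial_x)^{-1}$. Effective equations of this kind are known from \cite{AHZ89,Ta89}. What matters here is that
\[
\|M(z)-2\|=\frac{|z|}{2\Re z}.
\]
So the order of growth in \eqref{eq:growth} is attained by a scalar coefficient taking two values.

\subsection*{The exponent $1/2$ is optimal}

Let $0<\vartheta<\frac12$, and consider the rational function
\[
p(\zeta)\coloneqq\Bigl(\frac1\zeta+1-\frac1{\zeta+1-\ii}\Bigr)^{-1}.
\]
For $\Re\zeta\geq0$ and $\zeta\notin\{0,\ii\}$, the bracket has positive real part. Also $p(0)=0$, $p(\ii)=\ii$ and $p(\infty)=1$. Thus, on the closed right half plane, $\Re p\geq0$ and $|p(\zeta)|\leq c|\zeta|^{1-\vartheta}$ for some $c$.

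For $\xi\leq-2$ let $\tau\geq1$ solve $\tau+\tau^{1-\vartheta}=-\xi$. Define the symbol of $g(z)$ by $g(z,\xi)\coloneqq\tau^{1-\vartheta}p(z/\tau)$ for $\xi\leq-2$, and by $0$ otherwise. Then $\|M_n(z)-1\|\leq2c|z|^{-\vartheta}$. For fixed $\rho>\nu$, $z=\rho+\ii\tau$ and $\tau\to\infty$, we have
\[
g(z,\xi)=\ii\tau^{1-\vartheta}+o(1),\qquad z+g(z,\xi)+\ii\xi\to\rho.
\]
The symbols are continuous in $\xi<-2$, so \eqref{eq:layer} gives
\[
\|M(\rho+\ii\tau)\|\geq(1+o(1))\,\tau^{1-2\vartheta}/\rho\to\infty.
\]
Hence the exponent $\frac12$ in Theorem \ref{thm:crit}(a) cannot be lowered.

\subsection*{An ordinary differential equation}

Let $H=L_2(\R)$, $A=0$ and $\beta\nu\geq\alpha$. The laws
\[
M_n(z)\coloneqq z^{-1}\Bigl(\alpha+\ii\sqrt{\beta^2\nu^2-\alpha^2}\,\bigl(2\omega(ny)-1\bigr)\Bigr)
\]
lie in $\cB(H,\nu,\alpha,\beta)$. They $G$-converge to the harmonic mean $M(z)=\beta^2\nu^2/(\alpha z)$. Letting $z\to\nu$ shows that the constant $\beta^2\nu/\alpha$ in \eqref{eq:growth} is best possible.

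\section{Conclusion}\label{sec:concl}

Bounded material laws are $G$-compact exactly when the spatial operator has compact resolvent. Otherwise, with the constants left free, the set of limits does not depend on the spatial operator and is described by the inequality in Corollary \ref{cor:main}(a). Up to an arbitrarily small shift of the half plane, it consists of all well-posed generalised material laws.

For prescribed constants, Theorem \ref{thm:exact} gives an exact parametrisation, but not a test in terms of $M$ alone. By Proposition \ref{prop:end}, the two inequalities defining $\cG$ do not provide such a test. We leave this question open.

\begin{problem}
For fixed $\nu,\alpha,\beta$ and $\sess(A)$, characterise the functions \eqref{eq:schur} without reference to an auxiliary space.
\end{problem}

\end{document}
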